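\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Rigid Rotation of Elastic Bodies without Symmetry\\
in Special and General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an elastic body of arbitrary shape with a stable natural
state has at least three states of slow rigid rotation. This holds in
special relativity without further conditions, and for the Einstein
equations with weak gravity and a small negative cosmological constant.
Unless the body is a figure of revolution, the self-gravitating
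solutions have a helical Killing vector and no other.
\end{abstract}

\section{Introduction}

A body in uniform rigid rotation is at rest with respect to a helical
Killing vector, and finding its shape is an elliptic boundary value
problem. In special relativity this problem was solved by Beig and
Schmidt \cite{BS}, for small angular velocity $\omega$ and a body with a
stable natural state. Their theorem has two further hypotheses. The
principal moments of inertia have to be distinct (some symmetric cases
are discussed separately), and the elastic constants, divided by the
rest energy density, have to lie below a bound which depends on the
shape. Andersson, Beig and Schmidt went on to the Einstein equations.
They constructed static bodies of any shape \cite{ABS1}, but rotating
ones only when the body is axisymmetric and isotropic \cite{ABS2}. For a
rotating body without symmetry in a relativistic theory of gravity, the
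nearest result we know concerns scalar gravity and depends on an
unproved differentiability conjecture \cite{BS2}. A survey is given in
\cite{B}.

The restriction to axial symmetry has a physical reason: a triaxial
rotator radiates. Indeed, sufficiently regular asymptotically flat
vacuum fields which are periodic in time are stationary near infinity
\cite{AS}. The situation changes when the cosmological constant
$\Lambda=-3\kappa^2$ is negative. Radiation can then be reflected at
infinity, and for $\omega<\kappa$ the helical Killing vector of anti-de
Sitter (AdS) space is timelike everywhere, a fact exploited in \cite{HR}.
Asymptotically AdS solutions with a single helical symmetry have been
studied perturbatively and numerically for scalar fields and in vacuum
\cite{DHS,MFGF}. The rigorous constructions of stationary solutions in
\cite{CD,CDK} start from a static metric with its static Killing vector,
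and they do not include bodies.

We prove two things. First, in special relativity both extra hypotheses
of \cite{BS} can be dropped. Every body has at least three inequivalent
states of rigid rotation for each small $\omega$, and the number three
is optimal (Theorem 1). Second, and this is our main result, the same
lower bound holds for the full Einstein-elastic equations. Given any body
and any $\beta<1$, we find three solutions whenever $\kappa$ and Newton's
constant $G$ are small and $0<\omega\le\beta\kappa$ (Theorems 2 and 3).
No relation between $G$ and $\kappa$ is required. Thus all small values of
$G$ and $\omega$ are covered, with neither axial symmetry nor isotropy, at
the price of a negative cosmological constant which may be taken of order
$\omega^2$.

In Sect.2 we introduce the elastic energy, and in Sect.3 the rotating
backgrounds. The rotation axis is treated as an unknown. In Sect.4 we
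reduce the special relativistic problem to finding critical points of a
function on the projective plane of axes.

Sect.5 contains the linear result on which the gravitating case rests:
the gauge-fixed linearized Einstein operator of AdS space is invertible
on helically symmetric fields, in the whole range $\omega<\kappa$. In
Sect.6 we solve the nonlinear equations. We fix the gauge in a way which
preserves the variational structure. The gravitational torque about the
axis, which would spin down a radiating body, then vanishes as a
consequence of rotational invariance. In Sect.7 we show that the solutions
are inequivalent and determine their Killing vectors. The function spaces
which make the estimates uniform in $\kappa$ are described in the Appendix.

\section{The elastic energy}

We set the speed of light equal to one, and $c$ denotes various positive
constants. The body is a bounded connected open set $\Omega\subset\R^3$
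with smooth boundary. It carries a mass density $\rho(X)>0$ and a
stored-energy function $w(X,H)$, both smooth for $X\in\bar\Omega$, where
$H_{AB}$ is a symmetric matrix near $\delta_{AB}$. We assume that, at
$H=\delta$ and for all $X\in\bar\Omega$,
\begin{equation}\label{const}
w=0,\qquad \frac{\partial w}{\partial H_{AB}}=0,\qquad
\frac{\partial^2 w}{\partial H_{AB}\partial H_{CD}}\,m_{AB}m_{CD}>0
\end{equation}
for all symmetric $m\neq0$. These are the conditions of a natural state
and of pointwise stability in \cite{BS}, written in terms of the inverse
of the matrix used there. We make no other constitutive assumption. The
origin is placed at the center of mass, $M=\int_\Omega\rho$ is the mass,
and $I=\int_\Omega\rho\,(|X|^2\mathbf 1-X\otimes X)$ is the tensor of
inertia.

Consider a metric with timelike Killing vector $\xi=\partial_t$,
\begin{equation}\label{metric}
g=-N^2(dt+\theta_i\,dy^i)^2+\gamma_{ij}\,dy^idy^j .
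\end{equation}
A configuration is an embedding $\Phi:\bar\Omega\to\R^3$. The particle $X$
has world line $y=\Phi(X)$ and four-velocity $u=\xi/N$. The action per unit
time is $-S$, where
\begin{equation}\label{S}
S[\Phi,g]=\int_\Omega\rho\,\bigl(1+w(X,\Phi^*\gamma)\bigr)\,N(\Phi)\,d^3X .
\end{equation}
We fix $p>3$ and take $\Phi\in W^{2,p}(\Omega,\R^3)$ near the identity and
$g\in W^{2,p}_{\rm loc}$. Both are then $C^1$.

Varying $g$ gives
$D_gS\cdot\delta g=-\frac12\int T^{\mu\nu}\delta g_{\mu\nu}\sqrt{-g}\,d^3y$.
Here $T=0$ outside the body, and inside
\begin{equation}\label{T}
T=\frac{\rho}{\sqrt{\det\Phi^*\gamma}}\Bigl[(1+w)\,u\otimes u
-2\frac{\partial w}{\partial H_{AB}}\,\Phi_A\otimes\Phi_B\Bigr],
\end{equation}
with $\Phi_A$ the lift of $\partial_A\Phi$ orthogonal to $u$.

Varying $\Phi$ gives a linear functional $E=D_\Phi S$. After an integration
by parts it is represented by an element of the load space
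\[
\cL=L^p(\Omega,\R^3)\times W^{1-1/p,p}(\partial\Omega,\R^3).
\]
The condition $E=0$ comprises the elastic field equations and the vanishing
of the surface traction. If $Y$ is a $t$-independent spacetime vector
field, covariance of $S$ gives
\begin{equation}\label{noether}
E(Y^i\circ\Phi)=-\tfrac12\int T^{\mu\nu}(\pounds_Yg)_{\mu\nu}\sqrt{-g}\,d^3y .
\end{equation}

Let $\cR$ be the six-dimensional space of fields $a+\eta\times X$, and put
\[
\cV=\Bigl\{v\in W^{2,p}(\Omega,\R^3):\ \int_\Omega\rho\,v\cdot v'=0
\ \text{ for all }v'\in\cR\Bigr\}.
\]
The loads annihilating $\cV$ form the space
$\cL_0=\{(\rho v',0):v'\in\cR\}$. Write $S_0,E_0$ for $S,E$ in the case
$N=1$, $\gamma=\delta$. Then $E_0(\id)=0$, and the derivative $\delta E_0$
at the identity is the traction operator of linear elasticity. Under
(\ref{const}), the map $\delta E_0:W^{2,p}\to\cL$ has kernel $\cR$, and its
range consists of the loads annihilating $\cR$ (see \cite{V}, and Sect.2 of
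\cite{BS}). Since the form $\int\rho\,v\cdot v'$ is nondegenerate on $\cR$,
the space $\cL_0$ is a complement of this range. This gives

\bigskip
{\bf Lemma 1}: (i) The map $\delta E_0:\cV\to\cL/\cL_0$ is an isomorphism.
(ii) A load vanishes if it annihilates $\cV$ and also six fields which are
sufficiently close in $C^0$ to a fixed basis of $\cR$.

\section{Rigidly rotating bodies}

Let $e$ be a unit vector and $r=|y|$. In coordinates which rotate about $e$
with angular velocity $\omega$, the AdS metric reads
\begin{equation}\label{ads}
\hat g=-(1+\kappa^2r^2)\,dt^2+|dy+\omega\,e\times y\,dt|^2
-\frac{\kappa^2(y\cdot dy)^2}{1+\kappa^2r^2}.
\end{equation}
For $\kappa=0$ this is Minkowski space. The vector $\xi=\partial_t$ is the
helical Killing vector, i.e.\ $\partial_t+\omega\partial_\phi$ in static
coordinates, and
\begin{equation}\label{Ntheta}
N^2=1+\kappa^2r^2-\omega^2|e\times y|^2,\qquad
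\theta=-\omega N^{-2}(e\times y)\cdot dy .
\end{equation}
Instead of turning the body relative to a fixed axis, we keep $\Phi$ near
the identity and let $e$ vary. Time reversal replaces $e$ by $-e$.

We call two solutions \emph{equivalent} if some isometry of the spacetimes
maps the world line of each particle $X$ to the world line of the same
particle. To tell solutions apart we use, for $\omega\neq0$, the normalized
twist of (\ref{metric}) and its mean over the body,
\begin{equation}\label{twist}
\tau=-\frac{1}{2\omega}N^3*_\gamma d\theta,\qquad
\iota=\frac1{|\Omega|}\int_\Omega\Phi^*\tau\,d^3X\in\R^3 .
\end{equation}
For (\ref{ads}) we have $\tau=e\cdot dy$ at the origin.

Two Killing vectors which are parallel on a connected open set differ there
by a constant factor. Hence equivalent solutions have parallel vectors
$\iota,\iota'$, so that $\iota\times(\iota-\iota')=0$. On the other hand,
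$|e\times(e-e')|\ge|e-e'|/\sqrt2$ if $e\cdot e'\ge0$. Comparing these two
facts we obtain

\bigskip
{\bf Lemma 2}: Suppose two solutions have axes $e\neq e'$ with
$e\cdot e'\ge0$, and that $|\iota-e|\le\frac1{10}$ and
$|\iota-\iota'-(e-e')|\le\frac1{10}|e-e'|$. Then they are inequivalent.

\section{The special relativistic Theorem}

In \cite{BS} the cokernel of $\delta E_0$ is handled by restricting to
configurations on which the load exerts no total force or torque. The two
extra hypotheses ensure that these form a manifold on which the
linearization is injective. We use instead a variational Liapunov-Schmidt
reduction. This was done for dead loads by Chillingworth, Marsden and Wan
\cite{CMW}. The use of an even function on a sphere to count rotating states
is taken from the work of Montaldi and Roberts on molecules \cite{MR}.

Let $\kappa=0$. Then $N$ and
$\gamma=\delta+\omega^2N^{-2}(e\times y)\otimes(e\times y)$ are smooth in
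$\omega^2$ and even in $e$. Write $\Phi=\id+a+v$, with $a\in\R^3$, $|a|<1$,
and $v\in\cV$. The load $E$ is a smooth function of $(v,a,e,\omega^2)$, since
$W^{1,p}$ is an algebra of continuous functions. By Lemma 1(i) and the
implicit function theorem, the projected equation $E\in\cL_0$ has a unique
small solution $v(a,e,\omega^2)=O(\omega^2)$. Let $s(a,e,\omega^2)$ be the
corresponding value of $S$.

The derivatives of $v$ lie in $\cV$ and are annihilated by $E$. Moreover $S$
is invariant when $\Phi$ and $e$ are rotated together. Hence
\begin{equation}\label{srgrad}
E(\dot a)=\partial_as\cdot\dot a,\qquad
E(\eta\times\Phi)=-\partial_es\cdot(\eta\times e)
\end{equation}
for all $\dot a,\eta\in\R^3$. By Lemma 1(ii), for small $a$ and $\omega$, we
have $E=0$ if and only if $(a,e)$ is a critical point of $s$.

Because of (\ref{const}), the stored energy contributes to $s$ only at order
$\omega^4$. Thus $s=M-\omega^2s_1$ with $s_1$ smooth and
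\begin{equation}\label{s1}
s_1=\tfrac12\bigl(M|e\times a|^2+e\cdot Ie\bigr)+O(\omega^2).
\end{equation}
Translations along $e$ leave $s_1$ invariant, and $s_1$ is strictly convex on
the plane $a\perp e$. So $\partial_as_1=0$ has a unique small solution
$a(e,\omega^2)=O(\omega^2)$ in that plane, smooth and even in $e$. It remains
to find the critical points of
\[
\tilde s(e)=s_1(a(e,\omega^2),e,\omega^2)=\tfrac12\,e\cdot Ie+O(\omega^2).
\]
This is a smooth function on the real projective plane. By the theorem of
Lusternik and Schnirelmann it has at least three critical points. Since
$\iota=e+O(\omega^2)$ holds together with its $e$-derivative, Lemma 2 shows
that the resulting solutions are inequivalent.

If the eigenvalues of $I$ are distinct, $\tilde s$ has exactly three critical
points, all nondegenerate. Every configuration near the identity has the form
$R(\id+a+v)$ with $R$ a rotation and $v\in\cV$. Rotating a given solution and
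its axis by $R^{-1}$, and then translating along the axis, we therefore obtain
one of the solutions just found. We have proved

\bigskip
{\bf Theorem 1}: Let the body satisfy (\ref{const}). For every sufficiently
small $\omega>0$ there are at least three inequivalent rigidly rotating
solutions in Minkowski space, with $\Phi=\id+O(\omega^2)$ in $W^{2,p}$. If the
principal moments of inertia are distinct, there are, up to equivalence,
exactly three in a fixed neighbourhood of the identity. They are smooth in
$\omega^2$, and their axes tend to the principal axes as $\omega\to0$.

\bigskip
{\bf Remark:} The same reduction applies to the nonrelativistic energy
$\int\rho\,(w-\frac12\omega^2|e\times\Phi|^2)$.

\section{The linearized Einstein operator}

In this section $\kappa=1$ and $|\omega|<1$. Derivatives and contractions
refer to (\ref{ads}), for which $\sqrt{-\hat g}=1$. Unknown tensors are
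invariant under $\xi$, and $\langle h,k\rangle=\int h\cdot k\,d^3y$.

For symmetric $h$ put $\bar h=h-\frac12\hat g\tr h$ and $C(h)=\dv\bar h$. For
a covector $Y$ put $(KY)_{\mu\nu}=\nabla_{(\mu}Y_{\nu)}-\frac12\hat
g_{\mu\nu}\dv Y$. The linearization of $G_{\mu\nu}+\Lambda g_{\mu\nu}$ at
$\hat g$ is
\begin{equation}\label{lin}
\tfrac12\,\overline{Ph}+KC(h),\qquad Ph=-\nabla^2h-2h+2\hat g\tr h .
\end{equation}
Let $QY=-\nabla^2Y+3Y$. Commuting derivatives and using the linearized Bianchi
identity, one finds
\begin{equation}\label{comm}
\begin{aligned}
\dv KY&=-\tfrac12QY, &\qquad \dv\overline{Ph}&=Q\,C(h),\\
\dv QY&=(6-\Box)\dv Y, & \tr Ph&=(6-\Box)\tr h .
\end{aligned}
\end{equation}
Since $\xi$ is timelike, $P$ and $Q$ are elliptic operators on $\R^3$. For
$\omega=0$ one can pass to a Riemannian metric, as in \cite{CD}. That device is
not available here, and we argue directly.

We first show that $P$ and $Q$ are Fredholm. Let $J$ be the reflection
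$u\mapsto-u$, acting on all indices, so that $|h|^2=h\cdot Jh$ is positive
definite. Let $H^1$ be the completion of the compactly supported fields in the
norm $(\int|\nabla h|^2+|h|^2)^{1/2}$, and $H^{-1}$ its dual. In an orthonormal
frame with zeroth vector $u$ write $\nabla_a=D_a+B_a$. Here the connection $D$
preserves $\hat g$ and $u$, and $B_a$ is the infinitesimal boost which maps $u$
to $\nabla_au$. Then $J$ commutes with $D_a$ and anticommutes with $B_a$, so
\begin{equation}\label{split}
\nabla^ah\cdot\nabla_a(Jh)=\sum_{i=1}^3\bigl(|D_ih|^2-|B_ih|^2\bigr)
+|B_0h|^2-|D_0h|^2 .
\end{equation}

The acceleration of $u$, and hence $B_0$, is bounded. As $\xi$ is Killing and
$\pounds_\xi h=0$, both $B_ih$ and $D_0h$ are algebraic in $h$ and linear in
the vorticity of $u$, which has size $N|d\theta|$. Now $N^2$ is comparable to
$1+r^2$. By (\ref{Ntheta}) the components of $d\theta$ tangent to the spheres
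of constant $r$ are $O(r^{-2})$, and its contraction with $r\partial_r$ is
$\pounds_{r\partial_r}\theta=2\theta/N^2=O(r^{-3})$. Hence
$N|d\theta|=O(r^{-1})$.

The vector $\sqrt{1+r^2}\,\partial_r$ is a unit vector orthogonal to $u$, and
$D$ preserves $|\cdot|$. So Hardy's inequality gives
\[
\int\sum_i|D_ih|^2\,d^3y\ \ge\ \int r^2(\partial_r|h|)^2\,d^3y
\ \ge\ \frac94\int|h|^2\,d^3y .
\]
Since $\tr Jh=\tr h$, we conclude from (\ref{split}) that
\begin{equation}\label{garding}
\langle Ph,Jh\rangle\ \ge\ \frac19\int\sum_i|D_ih|^2\,d^3y
-c\int\frac{|h|^2}{1+r^2}\,d^3y ,
\end{equation}
and the same holds for $Q$. The first term on the right controls the
$H^1$-norm, and the second is a compact form on $H^1$. Thus $P$ and $Q$ are
Fredholm maps $H^1\to H^{-1}$ of index zero.

We turn to the kernels. Their elements are smooth, and by interior estimates
all their derivatives are square integrable. For scalars
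$\langle-\Box f,f\rangle\ge0$, so $6-\Box$ is injective on $H^1$. By
(\ref{comm}), $QY=0$ implies $\dv Y=0$. Likewise $Ph=0$ implies $\tr h=0$ and,
once $Q$ is known to be injective, $\dv h=0$.

Return to static coordinates $(t,x)$, with $e$ along the $x^3$-axis. The
complexified kernels are invariant under rotations about $e$. We may therefore
assume that a nonzero element depends on $t$ and $\phi$ through
$e^{im_0(\phi-\omega t)}$. The speed of $u$ relative to the static observers is
at most $|\omega|<1$, so the norms defined by the static observers are
equivalent to ours, and they are $SO(3)$-invariant. Projection onto a fixed
total angular momentum commutes with $P$, $Q$, $\partial_t$ and
$\partial_\phi$, and so it preserves the kernels. We may thus also assume that,
on each sphere, the element lies in one finite-dimensional space of tensor
fields, independent of $r$. If $\mathsf m(r)$ is the mean of its squared static
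norm over the sphere, then $(r^3\mathsf m)'$ is integrable by the $H^1$-bound.
Hence the element is pointwise $O(r^{-3/2})$.

We need the following fact about scalar fields, which reflects their well-known
spectrum \cite{BF}.

\medskip
$(*)$ \emph{Let $d\in\{3,4\}$. A smooth solution of $\Box f=d(d-3)f$ which
depends on $t,\phi$ through $e^{i(m\phi-\varpi t)}$, with $|\varpi|<d+|m|$, and
which tends to zero as $r\to\infty$, vanishes identically.}

\medskip
Indeed, the coefficient $R(r)$ of a spherical harmonic of degree $l\ge|m|$
satisfies
\[
\bigl(r^2(1+r^2)R'\bigr)'+\Bigl[\frac{\varpi^2r^2}{1+r^2}-l(l+1)
-d(d-3)r^2\Bigr]R=0 .
\]
The function $\psi=r^l(1+r^2)^{-(d+l)/2}$ solves the same equation with $d+l$
in place of $\varpi$. Therefore
\[
\bigl(r^2(1+r^2)\,\psi^2(R/\psi)'\bigr)'
=\bigl((d+l)^2-\varpi^2\bigr)\frac{r^2}{1+r^2}\,R\psi .
\]
If $R\not\equiv0$, regularity at the origin allows us to take $R$ real with
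$R/r^l\to1$. The last identity then shows that $R/\psi$ is positive and
increasing, with $(R/\psi)'\ge c\,r^{2d-4}$ for large $r$. Thus
$R\ge c\,r^{d-3}$, which contradicts the decay and proves $(*)$.

To apply this we use the coordinates of the embedding of AdS space in
$\R^{2,3}$, as in \cite{F}. Let $\zeta,\zeta'$ be any of the five functions
\[
\sqrt{1+r^2}\,e^{\pm it},\qquad x^1\pm ix^2,\qquad x^3 .
\]
They satisfy $\nabla_\mu\nabla_\nu\zeta=\zeta\hat g_{\mu\nu}$ and
$|\nabla\zeta|=O(r)$, and their differentials span the cotangent space.
Contraction with one or two of these differentials produces a scalar with
$\varpi=\omega m_0+n_1$ and $m=m_0+n_2$, where $|n_1|+|n_2|\le2$. In particular
\begin{equation}\label{freq}
|\varpi|\le|m_0|+|n_1|\le|m|+2<|m|+3 .
\end{equation}

If $QY=0$, then $f=Y\cdot\nabla\zeta$ satisfies $\Box f=4f+2\zeta\dv Y=4f$, and
$f=O(r^{-1/2})$. By $(*)$ with $d=4$ we get $f=0$, hence $Y=0$.

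If $Ph=0$, we now know that $\tr h=0$, $\dv h=0$ and $\nabla^2h=-2h$. It follows
that the vector $j^\mu=h^{\mu\nu}\nabla_\nu\zeta$ is divergence free and that
$f=j\cdot\nabla\zeta'$ satisfies $\Box f=0$. It remains to show that $f$ decays.
We have $|j|=O(r^{-1/2})$. So the coordinate components of $j$ along $t$ and
along the unit sphere are $O(r^{-3/2})$. The same is true of their time and
angular derivatives, because $j$ has a definite frequency and contains only
finitely many angular momenta. The equation $\dv j=0$ then gives
$\partial_r(r^2j^r)=O(r^{1/2})$, whence $j^r=O(r^{-1/2})$. Since
$\partial_r\zeta'=O(1)$ and the other coordinate derivatives of $\zeta'$ are
$O(r)$, we find $f=O(r^{-1/2})$. By $(*)$ with $d=3$ we get $f=0$, hence $h=0$.
This establishes

\bigskip
{\bf Lemma 3}: For every $|\omega|<1$ the operators $P$ and $Q$ are
isomorphisms $H^1\to H^{-1}$ on $\xi$-invariant fields.

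\section{Self-gravitating case}

Fix $\beta<1$ and write $\omega=q\kappa$ with $|q|\le\beta$. From now on
constants may depend on the body, on $p$ and on $\beta$, but not on $\kappa$ or
$G$. We call a map \emph{uniformly smooth} if its derivatives of each order are
bounded independently of $\kappa$. Estimates written with $O(\cdot)$ are
understood to hold together with all derivatives in the configuration and in the
parameter $\lambda$ introduced below, unless stated otherwise.

The components of (\ref{ads}) depend on $y$ only through $z=\kappa y$. To
balance the total force uniformly in $\kappa$, we allow the body to be displaced
by $\alpha/\kappa$, where $\alpha\in\R^3$ lies in a small fixed ball. It is
convenient to move the background instead. Let $\mathsf L$ be the inverse square
root of the matrix $\gamma_{ij}$ at $z=\alpha$. Choose a smooth radial function
$\chi$ which equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$, and define the
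diffeomorphism
\[
\Psi_\alpha(z)=z+\chi(z)\bigl(\alpha+(\mathsf L-\mathbf 1)z\bigr).
\]
Put $\lambda=(\alpha,e,q)$, and let $\hat g=\hat g_\lambda$ now denote the
pull-back of (\ref{ads}) under $(t,y)\mapsto(t,\kappa^{-1}\Psi_\alpha(\kappa
y))$. This is still AdS space with its helical Killing vector. Its components
are smooth functions of $(\kappa y,\lambda)$, and at $y=0$ we have
\begin{equation}\label{Nl}
\gamma=\delta,\qquad N=N_\lambda=\bigl(1+|\alpha|^2-q^2|e\times\alpha|^2\bigr)^{1/2}.
\end{equation}
The family $\hat g_\lambda$ is covariant under joint rotations of
$y,\alpha,e$, and time reversal acts on it by $e\mapsto-e$.

The operators $C,K,P,Q$ and the pairing $\langle\cdot,\cdot\rangle$ now refer to
$\hat g_\lambda$ and its volume element. The zeroth-order terms of $P$ and $Q$
acquire a factor $\kappa^2$, and we put
$\|h\|_{H^1}^2=\int(|\nabla h|^2+\kappa^2|h|^2)$. By scaling, and since $\lambda$
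ranges over a compact set, the inverses in Lemma 3 are uniformly bounded. With
$\ell=(\kappa+(1+r)^{-1})^{-1}$, the Appendix provides Banach spaces
$\cX\subset W^{2,p}_{\rm loc}$ and $\cY\subset L^p_{\rm loc}$ such that
\begin{equation}\label{emb}
\begin{gathered}
|h|+\ell|\nabla h|\le c\,(1+r)^{-1/2}\|h\|_\cX,\qquad
\|h\|_{H^1}\le c\,\|h\|_\cX,\\
|\langle f,h\rangle|\le c\,\|f\|_\cY\|h/\ell\|_{L^2},\qquad
\|h/\ell\|_{L^2}\le c\,\|h\|_{H^1},
\end{gathered}
\end{equation}
and such that $P:\cX\to\cY$ has a uniformly bounded inverse.

Write $g=\hat g+h$ and define
\[
F(h)^{\mu\nu}=\frac{\sqrt{-g}}{\sqrt{-\hat g}}\,(G^{\mu\nu}+\Lambda g^{\mu\nu})
-(KC(h))^{\mu\nu},\qquad
\Theta^{\mu\nu}=\frac{\sqrt{-g}}{\sqrt{-\hat g}}\,T^{\mu\nu}.
\]
For given $\Phi$ in a small fixed neighbourhood $\cU$ of the identity, we first
solve the reduced Einstein equation
\begin{equation}\label{red}
F(h)=8\pi G\,\Theta(\Phi,h).
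\end{equation}
The map $F$ is uniformly smooth from a ball in $\cX$ to $\cY$ (see the Appendix).
By (\ref{lin}) we have $F(0)=0$ and $DF(0)h=\frac12\overline{Ph}$. By (\ref{T}),
$\Theta$ is supported in $\Phi(\bar\Omega)$ and is algebraic in $h$, so it is
bounded and Lipschitz in $h$ with values in $\cY$. For small $G$ the contraction
principle gives a solution of (\ref{red}) with $\|h\|_\cX\le cG$, unique in a ball
of fixed radius.

This solution need not be differentiable in $\Phi$ with values in $\cX$, because
$\Theta$ jumps at the surface of the body. Following \cite{ABS1}, we extend $\Phi$
to a diffeomorphism $\hat\Phi$ of $\R^3$ and use $k=h\circ\hat\Phi$, the
composition being applied to Cartesian components. Composed with $\hat\Phi$,
Eq.(\ref{red}) is uniformly smooth in $(k,\Phi,\lambda,G)$ (see the Appendix).
Its $k$-derivative is conjugate to $DF(h)-8\pi G\,D_h\Theta$ and is therefore
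uniformly invertible. Hence $k$ is uniformly smooth in $(\Phi,\lambda,G)$. It
vanishes for $G=0$, so $k=O(G)$ in $\cX$.

Next we show that the elastic equation remains variational after $h$ has been
eliminated. The bilinear form $\langle DF(h)h_1,h_2\rangle$ is symmetric. For
smooth compactly supported fields this holds because the first term of $F$ is the
variational derivative of $-\int(R-2\Lambda)\sqrt{-g}\,d^3y$, while
$-\langle KC(h_1),h_2\rangle=\langle C(h_1),C(h_2)\rangle$. The general case
follows by density. Consequently
\[
A(h)=\int_0^1\langle F(\sigma h),h\rangle\,d\sigma
\]
satisfies $DA(h)=\langle F(h),\cdot\,\rangle$ on the ball in $\cX$. With $h$ the
solution of (\ref{red}), define
\begin{equation}\label{W}
W(\Phi;\lambda)=\frac{A(h)}{16\pi G}+S[\Phi,\hat g+h].
\end{equation}
Changing variables by $\hat\Phi$, we see that $A(h)$ is uniformly smooth in
$(\Phi,\lambda,G)$ and is $O(G^2)$.

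Along a smooth curve of configurations, $h$ is continuous in $\cX$ and
differentiable in the norm $\|\cdot/\ell\|_{L^2}$ (see the Appendix). In the
identity
\[
A(h')-A(h)=\int_0^1\langle F(h+\sigma(h'-h)),h'-h\rangle\,d\sigma
\]
we may therefore pass to the limit of difference quotients, by (\ref{emb}), and
get $\dot A=\langle F(h),\dot h\rangle$. Also
$\dot S=E(\dot\Phi)-\frac12\langle\Theta,\dot h\rangle$. By (\ref{red}) the terms
in $\dot h$ cancel in $\dot W$.

Finally, the load $E$ and the energy $S$ are smooth expressions in $\Phi$,
$k|_\Omega$, $\lambda$ and $\kappa$, including $\kappa=0$, and for $k=0$,
$\kappa=0$ they reduce to $N_\lambda E_0$ and $N_\lambda S_0$ by (\ref{Nl}). We
summarize this as

\bigskip
{\bf Lemma 4}: For small $\kappa$ and $G$ the function $W$ is uniformly smooth,
and $D_\Phi W$ is the elastic load $E$ of $\Phi$ in the metric $\hat g+h$. Moreover
\[
E=N_\lambda E_0(\Phi)+O(\kappa+G)\ \text{ in }\cL,\qquad
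W=N_\lambda S_0[\Phi]+O(\kappa+G).
\]

\bigskip
We now proceed as in Sect.4. By Lemmas 1(i) and 4, the projected equation
$E\in\cL_0$ has a unique solution $\Phi=\id+v(\lambda)$ with $v\in\cV$ small, and
$v=O(\kappa+G)$. The reduced function is
\begin{equation}\label{sgr}
s(\lambda)=W(\id+v(\lambda);\lambda)=MN_\lambda+O(\kappa+G).
\end{equation}
At $\alpha=0$ the function $N_\lambda$ has a critical point in $\alpha$, with
Hessian at least $1-\beta^2$. So $\partial_\alpha s=0$ has a unique small solution
$\alpha(e,q)=O(\kappa+G)$. By uniqueness and time reversal, $s$ and $\alpha(e,q)$
are even in $e$. For fixed $q$, the function $e\mapsto s(\alpha(e,q),e,q)$ thus has
at least three critical points on the projective plane. Each of them gives a
critical point of $s$ in $(\alpha,e)$.

We claim that $E=0$ at such a point. Since $E$ annihilates $\cV$, the derivatives of
$s$ are those of $W$ at fixed $\Phi$. Eq.(\ref{red}) and the function $W$ are defined
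covariantly in terms of $\hat g$, and the small solution $h$ is unique. So, for
$\alpha'$ near $\alpha$ and rotations $R$ near the identity,
\[
W(\Phi;\alpha',e,q)=W(\varphi\circ\Phi;\alpha,e,q),\qquad
W(R\Phi;R\alpha,Re,q)=W(\Phi;\alpha,e,q),
\]
where $\varphi(y)=\kappa^{-1}\Psi_\alpha^{-1}(\Psi_{\alpha'}(\kappa y))$. Near the body
$\varphi$ is affine. Differentiating, with
$\dot{\mathsf L}=\partial_\alpha\mathsf L\cdot\dot\alpha$, we obtain
\begin{equation}\label{grgrad}
\begin{aligned}
E\bigl(\mathsf L^{-1}(\dot\alpha+\kappa\dot{\mathsf L}\Phi)\bigr)
&=\kappa\,\partial_\alpha s\cdot\dot\alpha,\\
E(\eta\times\Phi)&=-\partial_\alpha s\cdot(\eta\times\alpha)
-\partial_es\cdot(\eta\times e).
\end{aligned}
\end{equation}
The right-hand sides vanish, and the fields on the left differ from $\dot\alpha$ and
$\eta\times X$ by $O(\kappa+G)$. Lemma 1(ii) proves the claim. The case $\eta=e$ says
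that there is no torque about the axis. It plays the role which the symmetry of the
Green function has in \cite{BS2}.

It remains to show that $C=C(h)$ vanishes. Let $Y$ be a smooth $t$-independent vector
field with compact spatial support. The Bianchi identity extends to
$g\in W^{2,p}_{\rm loc}$ by approximation, and it says that
$\langle F(h)+KC,\pounds_Yg\rangle=0$. By (\ref{noether}) and $E=0$ we also have
$\langle\Theta,\pounds_Yg\rangle=0$. Hence $\langle KC,\pounds_Yg\rangle=0$ by
(\ref{red}). Now $C\in H^1$, and $\langle KC,\pounds_Y\hat g\rangle=\langle QC,Y\rangle$
by (\ref{comm}). Using (\ref{emb}) we get
\[
|\langle QC,Y\rangle|=|\langle KC,\pounds_Yh\rangle|
\le cG\,\|\nabla C\|_{L^2}\bigl(\|\nabla Y\|_{L^2}+\|Y/\ell\|_{L^2}\bigr)
\le cG\,\|C\|_{H^1}\|Y\|_{H^1}.
\]
Since $Q^{-1}$ is uniformly bounded, $C=0$ for small $G$. Then (\ref{red}) is the full
Einstein equation, and we have proved

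\bigskip
{\bf Theorem 2}: Let the body satisfy (\ref{const}), and let $p>3$ and $0<\beta<1$.
There are $\epsilon,c>0$ with the following property. Whenever
\[
0<G<\epsilon,\qquad 0<\kappa<\epsilon,\qquad 0<\omega\le\beta\kappa,
\]
there are at least three axes $\pm e$, and for each of them a configuration $\Phi$ and
a Lorentzian metric $g=\hat g_\lambda+h\in W^{2,p}_{\rm loc}$ on $\R^4$, such that
\[
G_{\mu\nu}-3\kappa^2g_{\mu\nu}=8\pi G\,T_{\mu\nu}
\]
and the elastic equations hold with zero surface traction. The body moves along $\xi$,
which is an everywhere timelike Killing vector of $g$ and is the helical Killing vector
with angular velocity $\omega$ of the AdS metric $\hat g_\lambda$. Furthermore
\[
\|\Phi-\id\|_{W^{2,p}}\le c(\kappa+G),\qquad
|h|\le cG\,(1+r)^{-1/2},\qquad \|h\|_{H^1}\le cG .
\]

\section{Twist and symmetries}

To apply Lemma 2 we have to know the twist in the body. The bound $\|h\|_\cX\le cG$
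does not suffice, since (\ref{twist}) contains a division by $\omega$, which may be
much smaller than $G$. We use the field equations once more.

Consider the fields constructed in Sect.6 with $\alpha=\alpha(e,q)$, for all $e$ and
$q$, and pull everything back by $\hat\Phi$. Let $\tau$ and
$a^{ij}=N^{-3}\sqrt{\det\gamma}\,\gamma^{ij}$ belong to $g$, let $\hat\tau$ and $\hat a$
belong to $\hat g$, and put $\sigma=\tau-\hat\tau$. We work on the ball $B_R$ of radius
$R=\delta/\kappa$, where $\delta$ is small and fixed. On $B_R$ we have
$|a-\mathbf 1|\le c(\delta+\kappa+G)$ with $c$ independent of $\delta$. The following
estimates hold together with their first $e$-derivatives:
\begin{equation}\label{three}
|a|+|\hat\tau|\le c,\qquad |a-\hat a|\le cG\,(1+r)^{-1/2},\qquad
\|\sigma\|_{L^2(B_R)}\le cG/\kappa .
\end{equation}
The first two follow from the form of $\hat g_\lambda$ and from (\ref{emb}). For the
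third, note that $\omega\sigma$ is a smooth expression which vanishes with $k$ and is
bounded by $c(|\partial k|+\kappa|k|)$. So it is $O(G)$ in $L^2(B_R)$, with all its
derivatives in $(e,q)$. It vanishes for $q=0$, where time reversal and uniqueness give
$\theta=0$. Dividing by $\omega=q\kappa$ gives the estimate.

For the solutions of Theorem 2, $\xi$ is an eigenvector of the Ricci tensor, by
(\ref{T}). The mixed components of the Ricci tensor of (\ref{metric}) (see e.g.\
\cite{CDK}) then give $d\tau=0$, while $d(d\theta)=0$ reads
$\partial_i(a^{ij}\tau_j)=0$. The background satisfies the same equations. Hence
$\sigma$ is a gradient and
\begin{equation}\label{divs}
\partial_i(a^{ij}\sigma_j)=\partial_if^i,\qquad f=(\hat a-a)\hat\tau .
\end{equation}

Put $[f]=\sup_{0<r\le R}r^{-1}\|f\|_{L^2(B_r)}$. For $a$ sufficiently close to
$\mathbf 1$, every gradient $\sigma$ which solves an equation of the form (\ref{divs})
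obeys the Morrey estimate
\begin{equation}\label{morrey}
[\sigma]\le c\,\bigl(R^{-1}\|\sigma\|_{L^2(B_R)}+[f]\bigr).
\end{equation}
Indeed, comparison with a harmonic function on $B_r$ gives, for $r'<r$,
\[
\int_{B_{r'}}|\sigma|^2\le c\,\bigl((r'/r)^3+\|a-\mathbf 1\|_\infty^2\bigr)
\int_{B_r}|\sigma|^2+c\,[f]^2r^2 ,
\]
and the standard iteration (\cite{Gi}, Ch.III, Lemma 2.1) yields (\ref{morrey}).

From (\ref{three}) and (\ref{morrey}) we get $[\sigma]\le cG$. For two solutions with
axes $e,e'$, the difference $\sigma-\sigma'$ satisfies (\ref{divs}) with source
$f-f'+(a'-a)\sigma'$. By (\ref{three}) and the bound on $[\sigma']$, this source has
norm $[\,\cdot\,]$ at most $cG|e-e'|$. So $[\sigma-\sigma']\le cG|e-e'|$. On $\Omega$ we
have $\hat\tau=e+O(\kappa+G)$, together with its $e$-derivative. It follows that
\begin{equation}\label{iota}
|\iota-e|\le c(\kappa+G),\qquad |\iota-\iota'-(e-e')|\le c(\kappa+G)\,|e-e'| ,
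\end{equation}
and Lemma 2 applies.

Finally suppose that $\Omega$ is not a figure of revolution, so that no nonzero element
of $\cR$ is tangent to $\partial\Omega$. By Korn's inequality and compactness (cf.\
\cite{DV}),
\begin{equation}\label{korn}
\|Z\|_{W^{1,2}(\Omega)}\le c\,\|\partial_{(A}Z_{B)}\|_{L^2(\Omega)}
\quad\text{for all $Z$ tangent to }\partial\Omega .
\end{equation}
Let $Y$ be a $C^1$ Killing vector of $g$. Mollifying $Y$, one sees that the usual
identities $\nabla\nabla Y=\mathrm{Riem}\cdot Y$ and $\pounds_Y\mathrm{Ric}=0$ hold in
the sense of distributions. Since $G>0$, the flow of $Y$ preserves $T$. It therefore
preserves the world tube of the body. It also preserves $u$, which spans the only
timelike eigendirection of $T$ because the stresses are small.

Thus $Y$ projects to a field $Z\in W^{1,p}(\Omega)$ which is tangent to $\partial\Omega$
and is Killing for $H=\Phi^*\gamma$. As $\|H-\delta\|_{W^{1,p}}\le c(\kappa+G)$, the
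Killing equation and the Sobolev inequality give
$\|\partial_{(A}Z_{B)}\|_{L^2}\le c(\kappa+G)\|Z\|_{W^{1,2}}$. By (\ref{korn}), $Z=0$. So
in the body $Y$ is parallel to $\xi$, hence a constant multiple of it. The difference
between $Y$ and that multiple is a Killing vector which vanishes on an open set.
Integrating $\nabla\nabla Y=\mathrm{Riem}\cdot Y$ along almost every coordinate line in
each direction, we see that it vanishes everywhere. We have obtained

\bigskip
{\bf Theorem 3}: For $\epsilon$ sufficiently small, the solutions of Theorem 2 have mean
twist $\iota$ within $c(\kappa+G)$ of $e$, and solutions with different axes $\pm e$ are
inequivalent. If $\Omega$ is not a figure of revolution, every Killing vector of $g$ is
a constant multiple of $\xi$.

\bigskip
{\bf Remark:} In the last case the spacetime is neither axisymmetric nor invariant under
the time translation of the nonrotating frame at infinity. The boundary condition at
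infinity is the one stated in Theorem 2: $h$ tends to zero and is square integrable
together with its derivative. We have not derived a finer asymptotic expansion, and for
$G>0$ we make no claim about $\omega\ge\kappa$.

\appendix
\section{Function spaces and differentiability}

Let $0<\kappa\le1$, and let $b=|dy|^2-\kappa^2(y\cdot dy)^2/(1+\kappa^2r^2)$ be the
hyperbolic metric. The function $\ell$ is $1$-Lipschitz for $b$, and $\kappa\ell\le1$. We
can therefore cover $\R^3$ by $b$-balls $B_j$, with centers $y_j$ and radii $\ell_j/4$,
$\ell_j=\ell(y_j)$, so that the doubled balls have uniformly bounded overlap.

Over the doubled ball take tensor components with respect to
$(1+\kappa^2|y_j|^2)^{1/2}\,t$ and normal coordinates of $b$, and regard them as functions
on the ball dilated to unit size. The components of $\hat g_\lambda$ and of its inverse are
then bounded with all derivatives, including those in $\lambda$, uniformly in $j$ and
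$\kappa$. Since $|q|\le\beta$, the operator $\ell_j^2P$ is uniformly elliptic in these
charts. Write $\|\cdot\|_{n,j}$ for the $W^{n,p}$-norm on the dilated $B_j$, and define
\[
\|h\|_\cX^2=\sum_j(1+|y_j|)\,\|h\|_{2,j}^2,\qquad
\|f\|_\cY^2=\sum_j(1+|y_j|)\,\ell_j^4\,\|f\|_{0,j}^2 .
\]
Smooth compactly supported fields are dense in $\cX$.

The measure of $B_j$ with respect to $\sqrt{-\hat g}\,d^3y$ is comparable to
$(1+|y_j|)\ell_j^2$. Hence
\[
\|h/\ell\|_{L^2}+\|\nabla h\|_{L^2}+\|\ell\,\nabla^2h\|_{L^2}\le c\,\|h\|_\cX,\qquad
\|\ell f\|_{L^2}\le c\,\|f\|_\cY .
\]
Together with $W^{2,p}\subset C^1$ this gives the first three inequalities in (\ref{emb}).
The fourth follows by scaling from the local Hardy inequality
$\int|h|^2/r^2\le c\|h\|_{H^1}^2$ for $\kappa=1$. In particular $\cY$ embeds uniformly in
$H^{-1}$, so by Lemma 3 the equation $Ph=f\in\cY$ has a unique solution with
$\|h\|_{H^1}\le c\|f\|_\cY$. Squaring the interior $L^p$-estimates in the dilated balls and
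summing, we get
\[
\|h\|_\cX\le c\,\bigl(\|f\|_\cY+\|h/\ell\|_{L^2}\bigr)\le c\,\|f\|_\cY .
\]
Thus $P:\cX\to\cY$ has a uniformly bounded inverse.

In each dilated ball, $\ell_j^2F(h)$ is a smooth function of $(h,\partial h,\lambda)$ and an
affine function of $\partial^2h$, with uniform bounds, and it vanishes for $h=0$. As $p>3$,
these local maps $W^{2,p}\to L^p$ are uniformly smooth. Each of their Taylor remainders
contains a factor which is a local norm of $h$ or of its increment, and the other factors
are controlled by $\sup_j\|h\|_{2,j}\le\|h\|_\cX$. So the local estimates can be summed, and
$F$ is uniformly smooth from a ball in $\cX$ to $\cY$.

Lastly, put $\hat\Phi=\id+\mathrm{Ext}(\Phi-\id)$, where $\mathrm{Ext}$ is a bounded linear
extension operator into $W^{2,p}$-fields supported in a fixed ball. For $\Phi\in\cU$ this is
a $C^1$ diffeomorphism with inverse in $W^{2,p}_{\rm loc}$. On the fixed ball our norms are
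uniformly equivalent to the ordinary ones. Hence composition with $\hat\Phi$ is an
isomorphism of $\cX$ and of $\cY$, with uniform bounds. For $k=h\circ\hat\Phi$ and
$\tilde\partial_i=((\partial\hat\Phi)^{-1})^j{}_i\,\partial_j$ we have
\[
(\partial_ih)\circ\hat\Phi=\tilde\partial_ik,\qquad
(\partial_i\partial_jh)\circ\hat\Phi=\tilde\partial_i\tilde\partial_jk .
\]
These are smooth functions of $(k,\Phi)$ with values, on the fixed ball, in $W^{1,p}$ and
$L^p$ respectively. Also $\Theta\circ\hat\Phi$ is the characteristic function of $\Omega$
times a smooth function of $(X,\Phi,\partial\Phi,k,\lambda,\kappa)$. This proves the uniform
smoothness of (\ref{red}) in material form.

Along a smooth curve $(\Phi,k)$, the field $h=k\circ\hat\Phi^{-1}$ equals $k$ outside the
fixed ball. Inside it is continuous in $W^{2,p}$, as one sees by approximating the second
derivatives in $L^p$ by continuous functions. Since $k$ is $C^1$, it is also differentiable
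in $L^p$, with
$\dot h\circ\hat\Phi=\dot k-\mathrm{Ext}(\dot\Phi)^i\,\tilde\partial_ik$. These are the
properties used in the proof of Lemma 4.

\end{document}
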